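\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\HD}{\operatorname{HD}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathcal R}
\title{A Short Proof of the Exact Hadwiger--Debrunner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A classical theorem of Hadwiger and Debrunner gives the optimal piercing
bound $p-q+1$ for families of compact convex sets in $\RR^d$ with the
$(p,q)$-property, provided that $q>(d-1)p/d+1$. For large $p$, Keller
recently extended it to $q\ge p^{1/3+\eta}$ in the plane, with a
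corresponding polynomial range in each higher dimension. We give a short
proof of her theorem, in the same range and in all dimensions. Apart from
the known bounds on weak $\varepsilon$-nets, it uses only Helly's theorem
and the minimax theorem.
\end{abstract}

\section{Introduction}

\subsection{Background}

Throughout, a \emph{family} is a finite indexed collection of nonempty
compact convex sets in $\RR^d$.\footnote{Different members may coincide as
sets. Finiteness is no restriction: by compactness, if every finite
subcollection can be pierced by $k$ points, then so can the whole
collection.} We write $\tau(\F)$ for the least number of points needed to
pierce all members of a family $\F$. The family has the
\emph{$(p,q)$-property} if $|\F|\ge p$ and any $p$ of its members include
$q$ that share a point.

Helly's theorem states that a finite collection of convex sets in $\RR^d$
with empty intersection contains at most $d+1$ sets whose intersection is
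already empty. For $p\ge q\ge d+1$, the \emph{Hadwiger--Debrunner number}
$\HD_d(p,q)$ is the maximum of $\tau(\F)$ over families with the
$(p,q)$-property. Its finiteness is the $(p,q)$-theorem of Alon and
Kleitman \cite{AK92}. A family of $q$ concentric balls and $p-q$ distinct
points outside them shows that
\begin{equation}\label{eq:lower}
 \HD_d(p,q)\ge p-q+1,
\end{equation}
and this is the true value for $q>(d-1)p/d+1$ by the theorem of Hadwiger
and Debrunner \cite{HD57}.

\paragraph{Weak $\varepsilon$-nets.}
A \emph{weak $\varepsilon$-net} for a finite nonempty multiset
$X\subseteq\RR^d$ is a point set that pierces all convex sets containing
at least $\varepsilon|X|$ points of $X$. Let $f_d(\varepsilon)$ be the
least number such that every $X$ has a weak $\varepsilon$-net of at most
that size.\footnote{Bounds for sets of distinct points also hold for
multisets. Separate the points of $X$ by perturbations tending to zero,
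and take nets inside a fixed ball. A subsequential limit of these nets
meets the convex hull of any $\lceil\varepsilon|X|\rceil$ points of $X$.}
Alon, B\'ar\'any, F\"uredi, and Kleitman \cite{ABFK92} showed that it is
finite. We use the bounds of Rubin \cite{RubinPlane,RubinHigher}: for
every $\sigma>0$,
\begin{equation}\label{eq:rubin}
 f_d(\varepsilon)=O_{d,\sigma}(\varepsilon^{-\rho_d-\sigma}),
\end{equation}
where $\rho_2=3/2$, $\rho_3=2.558$, $\rho_4=3.48$, and
$\rho_d=(d+\sqrt{d^2-2d})/2$ for $d\ge5$.

\paragraph{The exact range.}
Keller, Smorodinsky, and Tardos \cite{KST18} proved that
$\HD_d(p,q)\le p-q+2$ for $q\ge p^{(d-1)/d+\eta}$ and large $p$. They first
bound $\HD_d(p,q)$ by $p-q$ plus the size of a weak net, using theorems of
de Caen and Kalai. They then reduce the excess to two by a three-stage
bootstrapping argument that invokes the Hadwiger--Debrunner theorem.

Keller \cite{Keller26} obtained the exact value $p-q+1$ for
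$q\ge p^{1-1/\rho_d+\eta}$. Her proof reruns this bootstrapping with
Rubin's exponent. It then removes the last point by a further dichotomy
and an absorption lemma, which rests on a Helly-type theorem of Kaiser and
Rabinovich \cite{KR99}. A second derivation in \cite[Section~3]{Keller26}
replaces the bootstrapping by an induction with an integral threshold, and
keeps the other ingredients. We know of no other proof.

\subsection{Our results}

We give a direct proof of the main theorem of \cite{Keller26}.

\begin{theorem}[Keller]\label{thm:main}
Let $d\ge2$ and $\eta>0$. If $p\ge p_0(d,\eta)$, $p\ge q\ge d+1$, and
$q\ge p^{1-1/\rho_d+\eta}$, then
\[
 \HD_d(p,q)=p-q+1.
\]
The exponent $1-1/\rho_d$ is $1/3$ for $d=2$ and $\sqrt{1-2/d}$ for
$d\ge5$.
\end{theorem}

Let $\depth(S)$ be the largest number of members of a family $S$ with a
common point, and call
\[
 \df(S)=|S|-\depth(S)=\min_{x\in\RR^d}|\{A\in S:x\notin A\}|
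\]
the \emph{deficiency} of $S$. Adding members never decreases it. With
$k=p-q+1$, the $(p,q)$-property says that no $p$ members have deficiency
at least $k$. Assuming $\tau(\F)>k$, we construct such members. We start
with $k$ members of small depth, whose deficiency is therefore close to
$k$. We then close the gap one unit at a time, at a cost of $O_d(\log p)$
new members per unit. A single sampling lemma serves both steps. We do not
need the bound $p-q+2$ or its bootstrapping, nor the theorems of de Caen,
Kalai, Hadwiger--Debrunner, and Kaiser--Rabinovich.

The argument works for any weak-net exponent, so it also yields the second
theorem of \cite{Keller26}.

\begin{theorem}[Keller]\label{thm:equivalence}
Let $d\ge2$ and $\rho\ge1$. The bound
$f_d(\varepsilon)=O_\sigma(\varepsilon^{-\rho-\sigma})$ holds for all
$\sigma>0$ if and only if, for each $\eta>0$ and all large $p$, we have
$\HD_d(p,q)=p-q+1$ throughout the range $p^{1-1/\rho+\eta}\le q\le p$.
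\end{theorem}

We do not optimize logarithmic factors, which affect neither theorem. If
$f_d(\varepsilon)=O(\varepsilon^{-s})$ with $s>1$, our threshold for $q$ is
$O(p^{1-1/s}\log^3p)$, while the longer analysis in
\cite[Section~3]{Keller26} gives $O(p^{1-1/s}\log p)$.

\paragraph{Relation to earlier arguments.}
Lemma~\ref{lem:sampling} follows the Alon--Kleitman scheme \cite{AK92} of a
fractional Helly estimate followed by duality; compare
\cite[Remark~2.7]{KST18}. It counts extremal points determined by few sets,
as in the usual proof of the fractional Helly theorem
\cite[Section~8.1]{Mat02} and in the sampling method of Clarkson and Shor
\cite{CS89}. Removing a subfamily of small depth and recursing, as in
Lemma~\ref{lem:shallow}, is an idea from \cite{KST18}. Deficiency is the
tolerance parameter of Montejano and Oliveros \cite{MO11}. Choosing points
in prescribed sets so that they also pierce the remaining sets is Keller's
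absorption idea. She applies it to a special configuration reached at the
end of her argument. Our main observation, Lemma~\ref{lem:increment}, is
that it can be applied to an arbitrary subfamily, and can therefore be
iterated.

\paragraph{Organization.}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:equivalence} is deduced in Section~\ref{sec:equivalence}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Fix $d\ge2$, and fix $s>1$ and $c\ge1$ such that
\begin{equation}\label{eq:net}
 f_d(\varepsilon)\le(c/\varepsilon)^s\qquad(0<\varepsilon\le1).
\end{equation}
Put $\theta=(d+1)/(d+2)$, and let $h$ be the least integer satisfying
\begin{equation}\label{eq:h}
 p^{2d+3}\,\theta^{\,h-d-1}<1.
\end{equation}
Then $d+1<h=O_d(\log p)$. We assume that $p$ is large enough that $h\le p$.

\subsection{Passing to a multiset of points}

The first lemma turns an intersection condition on a family into a
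multiset of which every member contains a large share. We will apply it
twice, once with $n=h$.

\begin{lemma}\label{lem:sampling}
Let $U=K_1\cup\dots\cup K_m$, where $1\le m\le p$ and the $K_i$ are
nonempty compact convex sets. Let $h\le n\le p^2$ and put
$\varepsilon=\theta/(n-h+1)$. Suppose that every sequence of $n$ members of
a family $\R$, with repetitions allowed, has $h$ terms with a common point
in $U$. Then there is a finite nonempty multiset $X\subseteq U$ such that
$|A\cap X|>\varepsilon|X|$ for all $A\in\R$.
\end{lemma}

\begin{proof}
We may assume $\R\ne\varnothing$. We claim that for every probability
distribution on $\R$, some point of $U$ lies in a random member with
probability greater than $\varepsilon$. Suppose this fails for some
distribution, and draw $A_1,\ldots,A_n$ from it independently. For
$I\subseteq\{1,\ldots,n\}$, let $x(i,I)$ be the unique point of
$K_i\cap\bigcap_{j\in I}A_j$ nearest the origin, whenever this set is
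nonempty.

By hypothesis, $x=x(i,H)$ is defined for some $i$ and some $H$ of size $h$.
The convex sets
\[
 \{y\in K_i\cap A_j:\|y\|<\|x\|\},\qquad j\in H,
\]
have empty intersection. By Helly's theorem, so do those indexed by some
$I\subseteq H$ of size $d+1$, and hence $x=x(i,I)$. Put $r=h-d-1$. Taking
$J=H\setminus I$, we see that in every outcome there is a triple $(i,I,J)$,
with $I$ and $J$ disjoint of sizes $d+1$ and $r$, for which
\[
 x(i,I)\text{ is defined and lies in }A_j\text{ for all }j\in J.
\]
For a fixed triple this event has probability at most $\varepsilon^r$,
because $x(i,I)$ is a point of $U$ that depends only on the sets indexed by
$I$. Since $\binom{n-d-1}{r}=\prod_{j=1}^r\frac{n-h+j}{j}\le(n-h+1)^r$, the
union bound gives
\[
 1\le m\binom{n}{d+1}\binom{n-d-1}{r}\varepsilon^r\le p^{2d+3}\theta^r.
\]
This contradicts (\ref{eq:h}) and proves the claim.

The points of $U$ have finitely many patterns of membership in the sets of
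$\R$. Keep one point of each pattern, and apply the minimax theorem to the
incidence matrix of these points with $\R$. By the claim, we obtain a
probability distribution on the points that gives each $A\in\R$ mass
greater than $\varepsilon$. As the inequalities are strict, the weights can
be taken rational. Clearing denominators gives $X$.
\end{proof}

\subsection{A subfamily of small depth}

The next lemma is the only place where weak nets enter. Put
\[
 a=1-1/s,\qquad B=2ch^2/a.
\]

\begin{lemma}\label{lem:shallow}
If $0\le k\le p$ and $\tau(\F)\ge k$, then $\F$ has a subfamily of $k$
members and depth at most $Bk^a$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$, let $T$
be a largest subfamily of depth at most $h$, and put $t=|T|\ge1$. If
$t\ge k$, any $k$ members of $T$ will do, since $h\le B$. So assume $t<k$,
and put $n=th\le p^2$.

A sequence of $n$ members of $\F$ either repeats some member $h$ times or
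uses more than $t$ different members. In both cases $h$ of its terms share
a point. Apply Lemma~\ref{lem:sampling}, with $U$ a ball containing all
members of $\F$. It gives a multiset $X$ such that every member contains at
least $|X|/(2n)$ of its points. A weak $1/(2n)$-net for $X$ pierces $\F$,
so (\ref{eq:net}) yields
\[
 k\le\tau(\F)\le(2cth)^s,\qquad\text{that is,}\qquad
 tk^{-1/s}\ge\frac1{2ch}.
\]
Since $\tau(\F\setminus T)\ge k-t$, the induction hypothesis gives $k-t$
members of $\F\setminus T$ of depth at most
\[
 B(k-t)^a\le Bk^a-Ba\,tk^{-1/s}\le Bk^a-h,
\]
where the first inequality is the concavity of $x\mapsto x^a$. Adding $T$
to them raises the depth by at most $h$.
\end{proof}

\subsection{Increasing the deficiency}

A nonempty family of deficiency $\ell$ can be pierced by $\ell+1$ points.
We now show that if adding $h$ members cannot increase its deficiency, then
$\ell+1$ points suffice for all of $\F$.

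\begin{lemma}\label{lem:increment}
Let $S$ be a nonempty subfamily of $\F$ with $\df(S)=\ell<p$. If
$\tau(\F)>\ell+1$, then $\df(S\cup E)>\ell$ for some
$E\subseteq\F\setminus S$ with $|E|\le h$.
\end{lemma}

\begin{proof}
Choose a point that misses exactly $\ell$ members $D_1,\ldots,D_\ell$ of
$S$, and let $D_0\ne\varnothing$ be the intersection of the other members
of $S$. Put $U=D_0\cup D_1\cup\dots\cup D_\ell$. A point outside $U$ misses
$D_1,\ldots,D_\ell$ and at least one more member of $S$. Thus
\begin{equation}\label{eq:cover}
 \text{every point that misses at most $\ell$ members of $S$ lies in $U$.}
\end{equation}

Suppose that no $E$ as in the statement exists, and put
$\R=\F\setminus S$. For each $E\subseteq\R$ with $|E|\le h$, some point
misses at most $\ell$ members of $S\cup E$. This point lies in $U$ by
(\ref{eq:cover}). It already misses $\ell$ members of $S$, so it lies in
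every member of $E$. Hence Lemma~\ref{lem:sampling} applies with $n=h$. It
gives a multiset $X\subseteq U$ with $|A\cap X|>\theta|X|$ for all
$A\in\R$.

Partition $X$ into multisets $X_i\subseteq D_i$, for $0\le i\le\ell$, and
let
\[
 \R_i=\{A\in\R:|A\cap X_i|>\theta|X_i|\}.
\]
Every member of $\R$ belongs to some $\R_i$. Each member of $\R_i$ misses
fewer than $|X_i|/(d+2)$ points of $X_i$, so any $d+1$ or fewer of them
share a point of $X_i\subseteq D_i$. Helly's theorem, applied to the sets
$A\cap D_i$ with $A\in\R_i$, gives a point $z_i\in D_i$ lying in all
members of $\R_i$. (If $\R_i$ is empty, take any $z_i\in D_i$.)

The points $z_0,\ldots,z_\ell$ pierce $\R$. They also pierce $S$, since
each member of $S$ contains some $D_i$. This contradicts
$\tau(\F)>\ell+1$.
\end{proof}

\subsection{The exact bound}

\begin{proposition}\label{prop:exact}
Assume \textup{(\ref{eq:net})}. If $Bhp^a<q\le p$, then
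$\HD_d(p,q)=p-q+1$.
\end{proposition}

\begin{proof}
Put $k=p-q+1$. In view of (\ref{eq:lower}), we must rule out a family $\F$
with the $(p,q)$-property and $\tau(\F)>k$. Given such a family,
Lemma~\ref{lem:shallow} provides a subfamily $S$ of $k$ members and depth
$w\le Bp^a$. Its deficiency is $k-w$.

As long as $\df(S)<k$, we have $\tau(\F)>\df(S)+1$. So
Lemma~\ref{lem:increment} lets us increase $\df(S)$ by adding at most $h$
members to $S$. After at most $w$ such steps,
\[
 \df(S)\ge k\qquad\text{and}\qquad |S|\le k+wh\le k+q-1=p.
\]
Extend $S$ to exactly $p$ members of $\F$. Every point misses at least $k$
of them, and so lies in at most $p-k=q-1$. This contradicts the
$(p,q)$-property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $s>\rho_d$ so that $a=1-1/s<1-1/\rho_d+\eta$. By (\ref{eq:rubin}),
the bound (\ref{eq:net}) holds for some $c=c(d,\eta)$. For all sufficiently
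large $p$,
\[
 Bhp^a=O_{d,\eta}(p^a\log^3p)<p^{1-1/\rho_d+\eta}\le q,
\]
and Proposition~\ref{prop:exact} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:equivalence}}\label{sec:equivalence}

If the weak-net bound holds, the proof of Theorem~\ref{thm:main} gives the
exact range, with $\rho$ in place of $\rho_d$.

The converse is the averaging argument of \cite{KST18,Keller26}, which we
include for completeness. Given $\sigma>0$, put $s=\rho+\sigma$. For small
$\varepsilon$, set
\[
 p=\lceil(2/\varepsilon)^s\rceil,\qquad q=\lceil p^{1-1/s}\rceil.
\]
Then $q\le2p^{1-1/s}\le\varepsilon p$. Since $1-1/s>1-1/\rho$, the
hypothesis gives $\HD_d(p,q)\le p$.

Let $X$ be a finite nonempty multiset. Form a family by listing $p$ times
the convex hull of each submultiset with at least $\varepsilon|X|$ points.
On average, a point of $X$ lies in at least $\varepsilon p\ge q$ of any $p$
given members, so this family has the $(p,q)$-property. Hence at most $p$
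points pierce it, and they form a weak $\varepsilon$-net for $X$. We
conclude that $f_d(\varepsilon)\le p=O_\sigma(\varepsilon^{-\rho-\sigma})$.
\qed

\paragraph{Use of AI.}
The proof and the text of this note were produced by an AI system.

\end{document}
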